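\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\EE{\mathscr E}\def\F{\mathscr F}\def\d{\mathrm d}\def\e{\mathrm e}
\def\vv{\varepsilon}\def\dd{\delta}\def\si{\sigma}\def\OO{\Omega}
\def\<{\langle}\def\>{\rangle}

\title{\bf A Direct Construction for Stochastic Generalized Porous Media
Equations with Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simpler proof is given of the theorem of R\"ockner, Wang and Zhang on
non-negative Markov solutions of reflected stochastic generalized porous media
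equations and their invariant measures. The solution is the limit of one
sequence of solutions to Lipschitz equations in $L^2$, which increases up to a
summable error. No variational existence theorem, Galerkin approximation or
regularity result for the unreflected equation is needed. The reflection
condition, which cannot hold as originally printed, is proved in its
differential form.
\end{abstract}

\noindent AMS subject Classification: 60H15, 60J25, 47D07.\\
Keywords: Stochastic porous media equation, reflection, Yosida approximation,
Skorokhod condition.

\section{Introduction}

Throughout, $\mu$ is a Borel probability measure on a locally compact separable
metric space $E$, and $(\EE,H^1)$ is a regular symmetric Dirichlet form on
$L^2(\mu)$ with generator $L$. We suppose that $-L$ has an orthonormal
eigenbasis $\{e_i\}$ with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots\to\infty$.
Write $\EE(f)=\EE(f,f)=\|f\|_{H^1}^2$, with $\EE(f)=\infty$ for $f\notin H^1$,
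and let $H^{-1}$ be the dual of $H^1$. The embeddings
$H^1\subset L^2(\mu)\subset H^{-1}$ are compact, and $L$ extends to an isometry
$H^1\to H^{-1}$. Both the duality and the inner product of $L^2(\mu)$ are written
$\<\cdot,\cdot\>$. Further, $\|\cdot\|_p$ is the norm of $L^p(\mu)$,
$\|\cdot\|=\|\cdot\|_2$, and $\mu(f)=\int f\,\d\mu$. We order $H^{-1}$ by testing
against non-negative elements of $H^1$.

The equation under study is
\begin{equation}\label{eq}
\d X_t=\{L\Psi(X_t)+\Phi(X_t)\}\d t+\si_t\,\d W_t+\d\eta_t,\qquad X_t\ge0.
\end{equation}
Here $W$ is a cylindrical Brownian motion on $L^2(\mu)$, carried by a complete
filtered probability space $(\OO,\F,\{\F_t\},\P)$, and $\si$ is a progressively
measurable process of Hilbert--Schmidt operators on $L^2(\mu)$. If $\si$ is given
only on a finite interval, we extend it by zero. Put $M_t=\int_0^t\si_u\,\d W_u$,
and equip $\OO_T=\OO\times[0,T]$ and $Q=\OO_T\times E$ with the product measures.

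Equation \eqref{eq} was introduced by R\"ockner, Wang and Zhang \cite{RWZ}.
Reflected equations with a non-degenerate leading operator are treated in
\cite{NP,DMZ}. Later, Liu and Tang \cite{LT} and Du and Liu \cite{DL} solved
obstacle problems for porous media equations by entropy methods. They work with
the Laplacian on the torus and with other types of noise, and their results do
not cover the present setting.

\begin{defn}\label{def}
A \emph{solution} of \eqref{eq} is a pair $(X,\eta)$ of adapted processes with
the following properties for every $T>0$.
\begin{enumerate}
\item[(1)] $X$ takes values in $L^2_+(\mu)$ and is c\`adl\`ag in $H^{-1}$, with
$\Psi(X)\in L^2(\OO_T;H^1)$ and $\Phi(X)\in L^2(\OO_T;H^{-1})$.
\item[(2)] $\eta$ is non-negative, increasing and right-continuous in $H^{-1}$.
There is a unique adapted process $\nu$ of locally finite measures with
$\nu_t(f)=\<\eta_t,f\>$ for $f\in H^1\cap C_0(E)$, where $C_0(E)$ consists of the
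continuous functions of compact support, and $\nu_t(B)$ is right-continuous in $t$
for each relatively compact Borel set $B$. Finally,
$\int_0^T\<\Psi(X_t),\d\eta_t\>=0$ in the sense that
\begin{equation}\label{sk}
\lim_{h\downarrow0}\frac1h\,\E\int_0^T\<\Psi(X_t),\eta_t-\eta_{(t-h)^+}\>\,\d t=0.
\end{equation}
\item[(3)] Almost surely,
$X_t=X_0+\int_0^t\{L\Psi(X_u)+\Phi(X_u)\}\d u+M_t+\eta_t$ in $H^{-1}$ for all $t\ge0$.
\end{enumerate}
\end{defn}

This is the definition in \cite{RWZ} with two corrections, both forced by
Example \ref{ex} below. First, the reflection condition is printed there as
$\<\Psi(X_t),\eta_t\>=0$ a.e., although the uniqueness proof in \cite{RWZ} uses
it with $\d\eta_t$ in place of $\eta_t$. Formula \eqref{sk} gives this
differential form a meaning, by regularization as in \cite{RV}. The printed
condition implies \eqref{sk}, so the class in which we prove uniqueness is no
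smaller. Second, set-wise convergence of locally finite measures is understood on
relatively compact sets.

The hypotheses are those of \cite{RWZ}.
\begin{enumerate}
\item[\bf(A1)] To each $f\in C_0(E)$ correspond functions $\tilde f$ and $f_\vv$,
$\vv>0$, in $H^1\cap C_0(E)$ with $|f-f_\vv|\le\vv\tilde f$.
\item[\bf(A2)] $\Psi\in C^1(\R)$, $\Psi(0)=0$, and $\Phi:\R\to\R$ is Lipschitz.
For some $r\ge1$, $c_0,c_1,c_2>0$, $c_1'\ge0$, and all $a,b\in\R$,
$f,g\in L^{1+r}(\mu)$,
\begin{gather*}
(a-b)(\Psi(a)-\Psi(b))\ge c_1|a-b|^{1+r}+c_1'|a-b|^2,\quad
0\le\Psi'(a)\le c_2(1+|a|^{r-1}),\\
\<\Phi(f)-\Phi(g),(-L)^{-1}(f-g)\>\le c_0\|f-g\|_{H^{-1}}^2.
\end{gather*}
\item[\bf(A3)] Each $e_i$ lies in $L^{1+r}(\mu)$, and for each $T>0$ the
following quantity is bounded by a constant:
$$\sup_{t\le T}\|\si_t\|_{HS}^2+\sup_n\int_0^T\!\!\int_E
\Big\{\sum_{i\le n}\Big(\sum_{k\le n}\<\si_te_i,e_k\>e_k\Big)^2\Big\}^{(1+r)/2}\d\mu\,\d t.$$
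\end{enumerate}

We prove the following result, which is \cite[Theorem 1.1]{RWZ}. Solutions start
from non-negative data. For signed $x$ we use the convention $X_0(x)=x$ and
$X_t(x)=X_t(x^+)$ for $t>0$.

\begin{thm}\label{main}
Let {\bf(A1)}--{\bf(A3)} hold. Suppose that $c_1'>0$, or else that
$\Psi(a)=c|a|^{r-1}a$ and $\Phi(a)=c'a$ with $c>0$, $c'\in\R$.
\begin{enumerate}
\item[$(1)$] Every non-negative $\F_0$-measurable $x\in L^{1+r}(\OO\times E)$ is
the initial value of a solution $(X(x),\eta(x))$ with
\begin{equation}\label{mom}
\E\sup_{t\le T}\|X_t(x)\|^2+\sup_{t\le T}\E\|X_t(x)\|_{1+r}^{1+r}<\infty,\qquad T>0.
\end{equation}
When $r=1$ and $\Psi$ is linear, there is no other solution starting from $x$.
\item[$(2)$] Let $\si_t=\si$ be deterministic and constant, and put
$P_tf(x)=\E f(X_t(x))$. For $x\in L^{1+r}_+(\mu)$, $f\in C_b(L^{1+r}(\mu))$ and $s<t$,
$$\E\big(f(X_t(x))\,\big|\,X_u(x),\,u\le s\big)=P_{t-s}f(X_s(x)).$$
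\item[$(3)$] Let $\si$ be as in $(2)$, and let $K\in\R$ satisfy
\begin{equation}\label{K}
\<\Phi(x)-\Phi(y),1_{\{x>y\}}\>\le K\mu((x-y)^+),\qquad x,y\in L^{1+r}(\mu).
\end{equation}
Then, almost surely,
\begin{equation}\label{L1}
\|X_t(x)-X_t(y)\|_1\le\e^{Kt}\|x-y\|_1,\qquad t\ge0,\ x,y\in L^{1+r}(\mu),
\end{equation}
and $P_t$ has a unique extension to a Lipschitz--Feller Markov semigroup on
$L^1(\mu)$. Suppose also that, for some $\theta_1,\theta_2>0$,
\begin{equation}\label{coer}
\EE(\Psi(x),x)-\<\Phi(x),x\>\ge\theta_1\EE(x)-\theta_2\quad\text{whenever }x,\Psi(x)\in H^1.
\end{equation}
Then there is an invariant probability measure $\pi$ with
$\pi(\|\cdot\|_{H^1}^2)<\infty$, and every Lipschitz function $f$ on $L^1(\mu)$ satisfies
\begin{equation}\label{erg}
|P_tf(x)-\pi(f)|\le{\rm Lip}(f)\,\e^{Kt}\int\|x-y\|_1\,\pi(\d y),\qquad x\in L^1(\mu),\ t\ge0.
\end{equation}
For $K<0$ this is exponential convergence to $\pi$.
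\end{enumerate}
\end{thm}

The solution we construct is in fact continuous in $H^{-1}$. The next example
shows that part (1) is false if either correction to the definition is omitted.

\begin{exa}\label{ex}
Take $E=\{1,2,\dots\}$, $\mu(\{i\})=2^{-i}$, $Lf(i)=-16^if(i)$, $\Psi(a)=a$,
$\Phi=0$, $\si e_i=1_{\{i\}}$ and $X_0=0$. The hypotheses hold with $r=1$. Let
$X\ge0$ and an increasing right-continuous $\eta$ satisfy Definition
\ref{def}(3). Then $\<X_t,\eta_t\>$ does not vanish a.e. Moreover $\nu_0=0$,
whereas $\nu_t(E)=\infty$ a.s.\ for $t>0$.
\end{exa}

\begin{proof}
We have $\d X_t(i)=-16^iX_t(i)\d t+\d B^i_t+\d\eta_t(i)$ for standard Brownian
motions $B^i$. Let $O^i$ be the Ornstein--Uhlenbeck process obtained by omitting
$\eta(i)$. Suppose that $X_t(1)\eta_t(1)=0$ a.e. If $\eta(1)$ ever became positive,
then $X(1)$ would vanish from then on and $B^1$ would be monotone. So $\eta(1)=0$
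and $X(1)=O^1$, contradicting $X\ge0$. Next, $X(i)\ge(O^i)^+$ gives
$\eta_t(i)\ge16^i\int_0^t(O^i_u)^+\d u-B^i_t$. By scaling and the ergodic theorem,
$4^{-i}$ times the right side tends in probability to a positive constant. Hence
$\sum_i2^{-i}\eta_t(i)=\infty$.
\end{proof}

The proof in \cite{RWZ} first develops a theory of the penalized porous media
equation. Existence comes from the variational theorem of \cite{RRW}; regularity
from a Galerkin scheme, an It\^o formula in a Gelfand triple and \cite{RW};
comparison from a second approximation. We never solve that equation. Instead we
regularize $L$ and $\Psi$ together, at a scale $\vv$ much smaller than the inverse
of the penalty $n$. The resulting equations are Lipschitz in $L^2(\mu)$. Their
solutions increase with $n$, while the changes of $\vv$ have a summable effect, so
one diagonal sequence converges. We also steepen $\Psi$ on the negative half-line,
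which the limit does not visit. This absorbs the penalty in the $H^{-1}$ estimate
even when $c_1'=0$.

Several ingredients are borrowed. Monotone penalization is the method of
\cite{NP,RWZ}, and both the bounded operator $(1-\vv L)^{-1}L$ and the use of
{\bf(A1)} come from \cite{RWZ}. Yosida approximation of $\Psi$ with a Cauchy
estimate in $H^{-1}$ is classical \cite{Br,BDR}; see \cite{To} for a recent
reduction to Lipschitz equations in $L^2$ through a nonlinear resolvent. The
primitive of $\Psi$ serves as a Lyapunov function in \cite{Ge,RWZ}. Our proof of
\eqref{sk} doubles the time variable, as in \cite{Ot}, and bounds the penalty term
by the value of the test function at the obstacle, as in \cite{DL}.

Section 2 contains three estimates for the approximating equation, and Section 3
deduces Theorem \ref{main}. Only textbook results are used without proof.

\section{Preparations}

Constants $C$ may depend on $T$ and the data, but not on the approximation
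parameters. In this section initial values are $\F_0$-measurable elements of
$L^{1+r}(\OO\times E)$, of either sign.

\subsection{Resolvents and It\^o's formula}

For $0<\vv\le1$ let $J_\vv=(1-\vv L)^{-1}$. This operator is symmetric and
sub-Markovian, hence a contraction on every $L^p(\mu)$. On $L^2(\mu)$ define
$\EE_\vv(f,g)=-\<LJ_\vv f,g\>=\vv^{-1}\<f-J_\vv f,g\>$. Expansion in the basis
$\{e_i\}$ gives
\begin{equation}\label{spec}
\EE_\vv(f)=\EE(J_\vv f)+\vv^{-1}\|f-J_\vv f\|^2,\qquad
\tfrac{\lambda_1}{1+\lambda_1}\|f\|^2\le\EE_\vv(f)\uparrow\EE(f)\ \text{ as }\vv\downarrow0.
\end{equation}
We also put $J_0=1$ and $\EE_0=\EE$.

\begin{lem}\label{form}
$(1)$ Let $\vv\in[0,1]$, and let $\alpha,\beta$ be non-decreasing functions on $\R$
vanishing at $0$. Then $\EE_\vv(\alpha(f),\beta(f))\ge0$ whenever both arguments
lie in the domain of $\EE_\vv$. If $\alpha$ is $1$-Lipschitz, then
$\EE_\vv(\alpha(f))\le\EE_\vv(f)$.

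$(2)$ Let $S$ be a finite measure space and $0\le\vv_j\to0$. If $g_j\to g$ in
measure on $S\times E$ and $\sup_j\int_S\EE_{\vv_j}(g_j)<\infty$, then
$J_{\vv_j}g_j\to g$ weakly in $L^2(S;H^1)$.
\end{lem}

\begin{proof}
(1) By \eqref{spec} we may assume $\vv>0$. The number
$\vv\EE_\vv(1_B,1_{B'})=\mu(B\cap B')-\<J_\vv1_B,1_{B'}\>$ is non-negative for
nested sets and non-positive for disjoint sets. Now write
$\alpha(f)=\int_0^\infty(1_{\{\alpha(f)>a\}}-1_{\{\alpha(f)<-a\}})\d a$, and
likewise $\beta(f)$. For the second assertion take $\beta(a)=a-\alpha(a)$ and use
the Cauchy--Schwarz inequality.

(2) By \eqref{spec}, $J_{\vv_j}g_j$ is bounded in $L^2(S;H^1)$ and tends to $g$ in measure.
\end{proof}

Let $q_t=\sum_i(\si_te_i)^2$. The expression in braces in {\bf(A3)} tends to $q_t$
in $L^1(\mu)$, so $q\in L^{(1+r)/2}(Q)$ by Fatou's lemma. By the stochastic Fubini
theorem, $M$ has a jointly measurable version such that, for $\mu$-a.e.\ $z$,
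$M(z)$ is a continuous martingale with quadratic variation $\int_0^tq_u(z)\d u$.

Suppose that $Z_t=Z_0+\int_0^tA_u\d u+M_t$ with $A\in L^2(Q)$ adapted. Then $Z(z)$
is a real semimartingale and $\sup_{t\le T}|Z_t|\in L^2(\OO\times E)$. Let
$G(\omega,z,a)$ be $\F_s\otimes\mathscr B(E)$-measurable in $(\omega,z)$, and let
its $a$-derivative $G'$ be uniformly Lipschitz and piecewise $C^1$ in $a$. Assume
$G(Z_s)\in L^1(\OO\times E)$ and $G'(Z_s)\in L^2(\OO\times E)$. The one-dimensional
It\^o formula holds for such $G$, whatever values $G''$ is given at the break
points \cite[\S VI.1]{RY}. Integrating it over $\OO\times E$ yields
\begin{equation}\label{ito}
\E\mu(G(Z_t))=\E\mu(G(Z_s))+\E\int_s^t\Big\{\<G'(Z_u),A_u\>+\tfrac12\mu(G''(Z_u)q_u)\Big\}\d u.
\end{equation}
The stochastic integral has mean zero because its supremum lies in
$L^1(\OO\times E)$, by the Davis and Cauchy--Schwarz inequalities.

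\subsection{The approximating equation}

Put $\psi(a)=\Psi(a)-a^-$, where $a^-=\max(-a,0)$. Then $\psi=\Psi$ on $[0,\infty)$, and
\begin{equation}\label{mono}
(a-b)(\psi(a)-\psi(b))\ge c_1|a-b|^{1+r}+|a^--b^-|^2.
\end{equation}
Define the Yosida approximation by $\psi_\vv(a)=\psi(y)$, where $a=y+\vv\psi(y)$. It
is an increasing Lipschitz bijection of $\R$, is $C^1$ away from $0$, and tends to
$\psi$ locally uniformly. Moreover,
\begin{equation}\label{yos}
|y|\le|a|,\qquad \psi_\vv'(a)\le C(1+|y|^{r-1}),\qquad\psi_\vv^{-1}(b)=\psi^{-1}(b)+\vv b.
\end{equation}
For $n\ge1$ and $0<\vv\le1$ consider
\begin{equation}\label{app}
\d Z_t=\{LJ_\vv\psi_\vv(Z_t)+\Phi(Z_t)+nZ_t^-\}\d t+\d M_t,\qquad Z_0=x.
\end{equation}
The drift is Lipschitz on $L^2(\mu)$. Hence there is a unique adapted solution
$X^{n,\vv}(x)$ in $L^2(\OO;C([0,T];L^2(\mu)))$, and it is a time-homogeneous
$\{\F_t\}$-Markov process when $\si$ is deterministic and constant
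\cite[Chapters 7 and 9]{DZ}.

\begin{lem}\label{apriori}
The processes $Z=X^{n,\vv}(x)$ and $v=\psi_\vv(Z)$ satisfy
$$\E\sup_{t\le T}\|Z_t\|^2+\sup_{t\le T}\E\|Z_t\|_{1+r}^{1+r}
+\E\int_0^T\{\EE_\vv(v_t)+\|v_t\|^2\}\d t\le C.$$
\end{lem}

\begin{proof}
Since $\EE_\vv(v,Z)\ge0$ and $ZZ^-\le0$, It\^o's formula in $L^2(\mu)$ gives
$\d\|Z\|^2\le C(1+\|Z\|^2)\d t+2\<Z,\d M\>$. The Davis and Gronwall inequalities
bound the first term.

For $0<\dd\le1$ let $F_\dd(a)=\int_0^a\psi_\dd$. If $a=y+\dd\psi(y)$, then
$F_\dd(a)=\int_0^y\psi+\frac\dd2\psi(y)^2$. Therefore
$|y|^{1+r}+\dd\psi(y)^2\le CF_\dd(a)$ and $F_\dd(a)\le C(1+|a|^{1+r})$. By
\eqref{yos} and Young's inequality,
$$|\Phi(a)\psi_\dd(a)|+\psi_\dd'(a)q\le C\big(1+F_\dd(a)+q^{(1+r)/2}\big).$$
As $Z^-\psi_\dd(Z)\le0$, formula \eqref{ito} yields
$$\E\mu(F_\dd(Z_t))+\E\int_0^t\EE_\vv(v_u,\psi_\dd(Z_u))\d u
\le C+C\int_0^t\E\mu(F_\dd(Z_u))\d u.$$
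The second term is non-negative by Lemma \ref{form}(1), so Gronwall's lemma bounds
the left side by $C$. Letting $\dd\to0$ gives the $L^{1+r}$ bound. Taking $\dd=\vv$
and using \eqref{spec} gives the rest.
\end{proof}

\subsection{Comparison and dependence on $\vv$}

Note that \eqref{K} always holds with $K={\rm Lip}(\Phi)$.

\begin{lem}\label{comp}
If $K$ satisfies \eqref{K} and $n\le m$, then a.s.
$$\mu\big((X_t^{n,\vv}(x)-X_t^{m,\vv}(y))^+\big)\le\e^{Kt}\mu((x-y)^+),\qquad t\ge0.$$
\end{lem}

\begin{proof}
Call the two solutions $Z$ and $\tilde Z$, and put $w=Z-\tilde Z$ and
$g=\psi_\vv(Z)-\psi_\vv(\tilde Z)$. The noise cancels, so $w(z)$ is absolutely
continuous in time. Since $\{w>0\}=\{g>0\}$, for a.e.\ $t$ we have
$$\frac{\d}{\d t}\mu(w^+)=-\EE_\vv(g,1_{\{g>0\}})
+\<\Phi(Z)-\Phi(\tilde Z)+nZ^--m\tilde Z^-,1_{\{w>0\}}\>\le K\mu(w^+).$$
Here we used Lemma \ref{form}(1) and $Z^-\le\tilde Z^-$ on $\{w>0\}$.
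\end{proof}

\begin{lem}\label{cauchy}
For $0<\dd\le\vv\le1$, the difference $w=X^{n,\vv}(x)-X^{n,\dd}(x)$ satisfies
$$\E\sup_{t\le T}\|w_t\|_{H^{-1}}^2+\|w\|_{L^2(Q)}^{1+r}\le C\e^{Cn^2}\sqrt\vv.$$
\end{lem}

\begin{proof}
Write the two solutions as $Z=Y+\vv v$ and $\tilde Z=\tilde Y+\dd\tilde v$, where
$v=\psi(Y)=\psi_\vv(Z)$ and $\tilde v=\psi(\tilde Y)=\psi_\dd(\tilde Z)$. By Lemma
\ref{apriori} and \eqref{spec}, both
$$\xi=\vv|v|+\dd|\tilde v|\qquad\text{and}\qquad\zeta=(v-J_\vv v)-(\tilde v-J_\dd\tilde v)$$
have $L^2(Q)$-norm at most $C\sqrt\vv$. Using \eqref{mono} and {\bf(A2)}, we find
\begin{align*}
\frac12\frac{\d}{\d t}\|w\|_{H^{-1}}^2
&=-\<v-\tilde v,w\>+\<\zeta,w\>+\<\Phi(Z)-\Phi(\tilde Z)+n(Z^--\tilde Z^-),(-L)^{-1}w\>\\
&\le-c_1\|Y-\tilde Y\|_{1+r}^{1+r}-\|Y^--\tilde Y^-\|^2+\|v-\tilde v\|\|\xi\|+\|\zeta\|\|w\|\\
&\qquad+c_0\|w\|_{H^{-1}}^2+n\lambda_1^{-1/2}\big(\|Y^--\tilde Y^-\|+\|\xi\|\big)\|w\|_{H^{-1}}\\
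&\le-c_1\|Y-\tilde Y\|_{1+r}^{1+r}+Cn^2\|w\|_{H^{-1}}^2
+\|v-\tilde v\|\|\xi\|+\|\zeta\|\|w\|+\|\xi\|^2.
\end{align*}
The last three terms have integral at most $C\sqrt\vv$ over $\OO_T$. Gronwall's
lemma and $|w|\le|Y-\tilde Y|+\xi$ finish the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $x\ge0$ be as in part (1). Set $\vv_n=\e^{-n^3}$, abbreviate
$J_{\vv_n},\EE_{\vv_n},\psi_{\vv_n}$ to $J_n,\EE_n,\psi_n$, and put
$$X^n=X^{n,\vv_n}(x),\qquad v^n=\psi_n(X^n),\qquad\eta_t^n=n\int_0^t(X^n_u)^-\d u.$$

\subsection{Construction of $X$ and $\eta$}

\begin{lem}\label{limit}
There is a pair $(X,\eta)$ of adapted processes, with $X_0=x$ and $\eta$ increasing,
which satisfies \eqref{mom} and Definition {\rm\ref{def}(3)} and has the following
properties, where $v=\Psi(X)$.
\begin{enumerate}
\item[\rm(i)] $X^n\to X$ in $L^2(Q)$ and $v^n\to v$ in $L^1(Q)$, both also a.e.
Moreover $v\in L^2(\OO_T;H^1)$, and $\eta^n\to\eta$ weakly in $L^2(\OO_T;H^{-1})$.
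\item[\rm(ii)] Almost surely, $\<X^n_t,f\>\to\<X_t,f\>$ for all $t\ge0$ and $f\in H^1$.
\item[\rm(iii)] Almost surely, $X$ has weak one-sided limits in $L^2(\mu)$ at every $t$,
and $0\le X_{t-}\le X_t\le X_{t+}$, where $X_{0-}=x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S^n=\sum_{j<n}(X^{j,\vv_j}-X^{j,\vv_{j+1}})$. By Lemma \ref{cauchy} this series
converges absolutely in $L^2(Q)$, hence a.e., and also a.s.\ in $C([0,T];H^{-1})$.
By Lemma \ref{comp},
$$(X^{n+1}+S^{n+1})-(X^n+S^n)=X^{n+1,\vv_{n+1}}-X^{n,\vv_{n+1}}\ge0.$$
Thus $X^n+S^n$ is increasing and bounded in $L^2(Q)$, so $X^n$ converges a.e.\ and in
$L^2(Q)$. For the same reason, a.s., $\<X^n_t,f\>$ has a limit in $(-\infty,\infty]$
for all $t\le T$ and $0\le f\in H^1$. By Lemma \ref{apriori} and Fatou's lemma, for
a.e.\ $\omega$ there is a subsequence along which
\begin{equation}\label{sub}
\sup_{t\le T}\|X^n_t\|^2+\int_0^T\EE_n(v^n_t)\d t\quad\text{is bounded.}
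\end{equation}
So these limits define $X_t\in L^2(\mu)$ satisfying (ii). The process $X$ is
adapted and is a version of the $L^2(Q)$-limit. Testing against $J_\vv g$ with $g$
bounded and letting $\vv\to0$, we get
\begin{equation}\label{lsc}
\|X_t\|_p\le\liminf_n\|X^n_t\|_p,\qquad1\le p<\infty.
\end{equation}
Hence \eqref{mom} follows from Lemma \ref{apriori}.

Let $v=\psi(X)$ for the moment. Then $v^n\to v$ a.e., and in $L^1(Q)$ because $v^n$
is bounded in $L^2(Q)$. By Lemma \ref{form}(2), $J_nv^n\to v$ weakly in
$L^2(\OO_T;H^1)$. Define
\begin{equation}\label{eta}
A=Lv+\Phi(X)\in L^2(\OO_T;H^{-1}),\qquad\eta_t=X_t-x-\int_0^tA_u\d u-M_t.
\end{equation}
Equation \eqref{app} gives the weak convergence of $\eta^n$ in (i). For fixed
$\omega$, the same argument along the subsequence \eqref{sub}, together with (ii),
shows that $\eta^n_t\to\eta_t$ weakly in $H^{-1}$ for all $t\le T$. Therefore $\eta$
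is increasing, and $\int_0^TX_u^-\d u=\lim\eta^n_T/n=0$. So $X\ge0$ a.e.\ and $v=\Psi(X)$.

Finally, $X$ is pathwise bounded in $L^2(\mu)$, and for $0\le f\in H^1$ the function
$t\mapsto\<X_t,f\>$ is the sum of a continuous and an increasing function. This gives (iii).
\end{proof}

\subsection{The reflection condition}

\begin{prp}\label{refl}
The pair $(X,\eta)$ satisfies \eqref{sk}.
\end{prp}

The idea is to apply \eqref{ito} on $[t-h,t]$ to a convex function which vanishes
near $X_{t-h}$. The process seldom leaves this flat part in so short a time, so the
drift and the It\^o correction contribute $o(h)$. The penalty acts only below zero,
and its contribution therefore controls $\<v_{t-h},\eta_t-\eta_{t-h}\>$. We then
replace $v_{t-h}$ by $v_t$.

\begin{proof}
Fix $\rho\in H^1$ with $\rho>0$ a.e., and a bounded non-negative $\F_0$-measurable
$p_0\in L^2(\OO;H^1)$. For $h\in(0,1)$ and $t\in[0,T]$ write
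$$s=(t-h)^+,\qquad\Delta Z=Z_t-Z_s,\qquad
p=\begin{cases}v_{t-h},&t>h,\\ p_0,&t\le h.\end{cases}$$
Then $p\ge0$ is $\F_s$-measurable, and $p\to v$ in $L^2(\OO_T;H^1)$ as $h\to0$. Put
$$k_+(a)=(a-p-\rho)^+,\quad k_-(a)=(p-\rho-a)^+,\quad k=k_+-k_-,\quad
G(a)=\int_{\psi^{-1}(p)}^ak(\psi(y))\d y,$$
and define $G_n$ in the same way with $\psi_n$. Then $G_n\to G$ locally uniformly in $a$, and
\begin{equation}\label{G}
0\le G_n(a)\le(\psi_n(a)-p)\big(a-\psi^{-1}(p)-\vv_np\big).
\end{equation}

(a) We first show that
\begin{equation}\label{fwd}
\begin{split}
&\limsup_{h\to0}\frac1h\,\E\int_0^T\big\{\mu(G(X_t))+\<p+\rho,\Delta\eta\>\big\}\d t\\
&\qquad\le\gamma:=\E\mu\big((\Psi(x)-p_0)(x-\Psi^{-1}(p_0))\big)+2\E\<\rho,\eta_T\>.
\end{split}
\end{equation}
On $\{X^n<0\}$ we have $k(v^n)\le k(0)\le\rho-p$. Also, applying $\EE_n(f,f^+)\ge0$
to $f=v^n-p-\rho$ and to $f=p-\rho-v^n$ gives
$$-\EE_n(v^n,k(v^n))\le\EE_n(p-\rho,k_-(v^n))-\EE_n(p+\rho,k_+(v^n)).$$
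Hence \eqref{ito} yields, for a.e.\ $t$,
\begin{equation}\label{loc}
\E\mu(G_n(X^n_t))+\E\<p-\rho,\Delta\eta^n\>\le\E\mu(G_n(X^n_s))+\E\int_s^tR\,\d u,
\end{equation}
where, with $B=\{|v^n_u-p|>\rho\}$,
\begin{align*}
R={}&\EE(p-\rho,J_nk_-(v^n_u))-\EE(p+\rho,J_nk_+(v^n_u))\\
&+\<\Phi(X^n_u),k(v^n_u)\>+\tfrac12\mu(1_B\psi_n'(X^n_u)q_u).
\end{align*}

We claim that $h^{-1}\E\int_0^T\int_s^tR\,\d u\,\d t\to0$ as $n\to\infty$ and $h\to0$
jointly. Substitute $u=t-\tau h$, regard everything as a function of
$(\tau,\omega,t,z)\in[0,1]\times Q$, and set terms with $u<0$ to zero. By Lemma
\ref{limit}(i) and continuity of translations, $v^n_u-p\to0$ in $L^1$,
$\Phi(X^n_u)$ converges in $L^2$, and $q_u$ converges in $L^{(1+r)/2}$. As $\rho>0$,
the measure of $B$ tends to zero. The functions $k_\pm(v^n_u)$ vanish off $B$, and
the integrals of $\EE_n(k_\pm(v^n_u))$ are bounded by Lemmas \ref{form}(1) and
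\ref{apriori}. So $J_nk_\pm(v^n_u)\to0$ weakly in $L^2([0,1]\times\OO_T;H^1)$ by Lemma
\ref{form}(2). Since $p\pm\rho$ converge strongly there, the first two terms of $R$
give zero in the limit. By H\"older's inequality, \eqref{yos} and Lemma
\ref{apriori}, the other two contribute at most
$C\|1_B\Phi(X^n_u)\|_{L^2}+C\|1_Bq_u\|_{L^{(1+r)/2}}\to0$. This proves the claim.

Now integrate \eqref{loc} in $t$, divide by $h$, and let $n\to\infty$ and then
$h\to0$. On the left use Fatou's lemma and the weak convergence of $\eta^n$. On the
right use \eqref{G}. The times $t>h$ contribute nothing, since $v^n-v$ is bounded
and $X^n-X-\vv_nv\to0$ in $L^2(Q)$. The times $t\le h$ contribute at most the first
term of $\gamma$, by dominated convergence. Adding twice the expectation of
$h^{-1}\int_0^T\<\rho,\Delta\eta\>\d t\le\<\rho,\eta_T\>$, we obtain \eqref{fwd}.

(b) On $[0,\infty)$ the function $\Psi(a)$ is comparable to $a+a^r$ if $c_1'>0$,
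and to $a^r$ otherwise. So $\Psi(2a)\le\kappa\Psi(a)$ there, for some $\kappa\ge1$.
Let $\phi=(v_t-2\kappa(p+\rho))^+$. Where $\phi>0$, we have
$k(\Psi(y))\ge v_t/(2\kappa)$ for $y\in[X_t/2,X_t]$, and hence $v_tX_t\le4\kappa G(X_t)$.
Using $X_s\ge0$, $\phi\le v_t$ and $b\Psi(a)\le a\Psi(a)+b\Psi(b)$ for $a,b\ge0$, we get
$$\phi\,(\Delta X-\Delta M)\le8\kappa G(X_t)+1_{\{\phi>0\}}|\Delta M|\Psi(|\Delta M|).$$
Since $v_t\le\phi+2\kappa(p+\rho)$ and $\Delta\eta\ge0$, it follows from \eqref{eta} that
\begin{equation}\label{bwd}
\begin{split}
\<v_t,\Delta\eta\>\le{}&8\kappa\big\{\mu(G(X_t))+\<p+\rho,\Delta\eta\>\big\}\\
&-\Big\<\phi,\int_s^tA_u\d u\Big\>+\mu\big(1_{\{\phi>0\}}|\Delta M|\Psi(|\Delta M|)\big).
\end{split}
\end{equation}

Apply $h^{-1}\E\int_0^T\cdot\,\d t$ and let $h\to0$. The measure of
$\{\phi>0\}\subset\{v_t-p>\rho\}$ in $Q$ tends to zero, so $\phi\to0$ weakly in
$L^2(\OO_T;H^1)$ by Lemma \ref{form}. As $h^{-1}\int_s^tA_u\d u\to A_t$ strongly in
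$L^2(\OO_T;H^{-1})$, the term containing $A$ disappears.

For the last term, note that
$h^{-1}|\Delta M|\Psi(|\Delta M|)\le C(1+|h^{-1/2}\Delta M|^{1+r})$. Split $M(z)$ into
$M'(z)=\int1_{\{q_u(z)\le\ell\}}\d M_u(z)$ and $M''(z)=M(z)-M'(z)$. The
Burkholder--Davis--Gundy and Jensen inequalities give
$$\|h^{-1/2}\Delta M'\|_{L^{2+2r}(Q)}\le C\sqrt\ell,\qquad
\|h^{-1/2}\Delta M''\|_{L^{1+r}(Q)}^2\le C\|q1_{\{q>\ell\}}\|_{L^{(1+r)/2}(Q)}.$$
As $\ell$ is arbitrary, the family $|h^{-1/2}\Delta M|^{1+r}$ is uniformly integrable
on $Q$, and the last term disappears too. By \eqref{fwd} and \eqref{bwd}, the upper
limit in \eqref{sk} is at most $8\kappa\gamma$.

(c) Take $\rho=\dd\sum_i2^{-i}\lambda_i^{-1/2}|e_i|$, which is positive a.e.\ because
$\{e_i\}$ is complete, and $p_0=J_\dd(\Psi(x)\wedge\dd^{-1})$. As $\dd\to0$, we have
$p_0\to\Psi(x)$ in $L^{(1+r)/r}(\OO\times E)$, while $\Psi^{-1}(p_0)\le(p_0/c_1)^{1/r}$
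stays bounded in $L^{1+r}(\OO\times E)$. Thus $\gamma\to0$.
\end{proof}

Condition \eqref{sk} allows us to drop $\eta$ from energy inequalities, as follows.

\begin{lem}\label{chain}
Let $(X,\eta)$ be any solution, $N\in\{0,M\}$ and $D\in L^2(\OO_T;H^{-1})$. Let $w$ be
an adapted process in $L^2(\mu)$ with $w^+\in L^2(\OO_T;H^1)$, $w^+\le C\Psi(X)$ and
$$w_t-w_s\le\int_s^tD_u\d u+N_t-N_s+\eta_t-\eta_s,\qquad s\le t\le T.$$
Then, for every $s$ and a.e.\ $t\in(s,T)$,
$$\E\|w_t^+\|^2\le\E\|w_s^+\|^2+2\E\int_s^t\<w_u^+,D_u\>\d u+\E\|N_t-N_s\|^2.$$
\end{lem}

\begin{proof}
We may assume $\E\|w_s^+\|^2<\infty$. For real $a,b,m$, convexity gives
$$(a^+)^2-2a^+(a-b-m)\le((b+m)^+)^2\le(b^++m)^2.$$
Take $a=w_u$, $b=w_{u'}$ and $m=N_u-N_{u'}$, where $u'=(u-h)\vee s$. Since
$\E\<w_{u'}^+,N_u-N_{u'}\>=0$, for a.e.\ $u$ we obtain
$$\E\|w_u^+\|^2-\E\|w_{u'}^+\|^2\le2\E\Big\<w_u^+,\int_{u'}^uD\Big\>
+2C\,\E\<\Psi(X_u),\eta_u-\eta_{(u-h)^+}\>+\E\|N_u-N_{u'}\|^2.$$
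Integrate over $u\in[s,t]$ and divide by $h$. The left side becomes
$h^{-1}\int_{t-h}^t\E\|w_u^+\|^2\d u-\E\|w_s^+\|^2$, and the last term is at most
$\E\|N_t-N_s\|^2$. Let $h\to0$, using \eqref{sk} and Lebesgue's differentiation theorem.
\end{proof}

\subsection{Completion of the proof}

\paragraph{(a) Existence.}
It remains to prove continuity and to construct $\nu$. Fix $t<T$ and let
$\zeta=X_{t+}-X_{t-}$. Then $0\le\zeta\le X_{t+}$, and $\eta_u-\eta_{(u-h)^+}\ge\zeta$
for $u\in(t,t+h)$. Since $\Psi(a)\ge c_1\dd^{r-1}(a-\dd)$ for $a\ge0$ and $\dd>0$,
$$c_1\dd^{r-1}\<X_{t+}-\dd,\zeta\>\le
\liminf_{h=1/j\to0}\frac1h\int_0^T\<\Psi(X_u),\eta_u-\eta_{(u-h)^+}\>\d u.$$
The right side does not depend on $t$, and it vanishes a.s.\ by Proposition
\ref{refl} and Fatou's lemma. Letting $\dd\to0$ gives
$\|\zeta\|^2\le\<X_{t+},\zeta\>\le0$. So $X$ is weakly continuous in $L^2(\mu)$, and by
the compact embedding both $X$ and $\eta$ are continuous in $H^{-1}$.

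Let $f\in C_0(E)$. Any two families $(\tilde f,f_\vv)$ and $(\tilde g,g_\dd)$
approximating $f$ as in {\bf(A1)} satisfy
$|\<\eta_t,f_\vv-g_\dd\>|\le\<\eta_t,\vv\tilde f+\dd\tilde g\>$. Hence
$f\mapsto\lim_{\vv\to0}\<\eta_t,f_\vv\>$ is well defined and $\F_t$-measurable. It is the
only positive linear functional on $C_0(E)$ that agrees with $\eta_t$ on
$H^1\cap C_0(E)$, and the Riesz theorem represents it by a unique locally finite
measure $\nu_t$, increasing in $t$. If $B$ is relatively compact, {\bf(A1)} provides
$g\in H^1\cap C_0(E)$ with $g\ge1_B$. Then $0\le\nu_t(B)-\nu_s(B)\le\<\eta_t-\eta_s,g\>$
for $s\le t$, so $\nu_t(B)$ is continuous.

\paragraph{(b) The Markov property.}
Let $Y=(X-\dd)^+$ with $\dd>0$; if $c_1'>0$ we also allow $\dd=0$. As $\Psi'$ is bounded
away from zero on $[\dd,\infty)$, $Y$ is a non-decreasing Lipschitz function of
$\Psi(X)$ vanishing at $0$. Thus Lemma \ref{chain} applies to $w=X-\dd$, $D=A$, $N=M$.
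For every $s$ and a.e.\ $t>s$,
\begin{equation}\label{en}
\E\|Y_t\|^2+2\E\int_s^t\big\{\EE(\Psi(X_u),Y_u)-\<\Phi(X_u),Y_u\>\big\}\d u
\le\E\|Y_s\|^2+(t-s)\|\si\|_{HS}^2.
\end{equation}
Drop $\EE(\Psi(X),Y)\ge0$ and let $\dd\to0$. This gives
$\E\|X_t\|^2\le\E\|X_s\|^2+C(t-s)$ for a.e.\ $t\in(s,T)$, hence for all such $t$ by weak
continuity and Fatou's lemma. Since $\E\<X_t,X_s\>\to\E\|X_s\|^2$ as $t\downarrow s$, the
process $X$ is right-continuous in $L^2(\OO\times E)$.

Let $f=\exp({\rm i}\<\cdot,g\>)$ with $g\in H^1\cap L^\infty(\mu)$, and let $P^n_u$ be the
transition semigroup of $X^n$. By Lemma \ref{comp} the functions $P^n_uf$ are
$L^1$-Lipschitz uniformly in $n$. By Lemma \ref{limit}(ii) they converge to $P_uf$ on
$L^{1+r}_+(\mu)$. For a.e.\ $s$ we have $X^n_s\to X_s$ a.e., and hence in
$L^1(\OO\times E)$. For these $s$ and all $u\ge0$, the Markov property of $X^n$ passes to
the limit:
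$$\E[1_\Gamma f(X_{s+u})]=\E[1_\Gamma P_uf(X_s)],\qquad\Gamma\in\F_s.$$
Right-continuity extends this to every $s$. The functions $f$ form a multiplicative
class, closed under conjugation, which generates the Borel $\si$-field of
$L^{1+r}(\mu)$. By the monotone class theorem the identity holds for all bounded Borel
$f$, and (2) follows.

\paragraph{(c) $L^1$-Lipschitz continuity and the invariant measure.}
Lemma \ref{comp}, applied in both directions, gives \eqref{L1} for $X^n$. It passes to
$X$ as in \eqref{lsc}, and to signed data because $|x^+-y^+|\le|x-y|$. Extending
$x\mapsto X(x)$ by continuity from a countable dense subset of $L^{1+r}(\mu)$, we obtain
a version for which \eqref{L1} holds simultaneously for all $x,y\in L^1(\mu)$. This
defines $P_t$ on $L^1(\mu)$, with ${\rm Lip}(P_tf)\le\e^{Kt}{\rm Lip}(f)$. The semigroup
law and the uniqueness of the extension follow from (b) by density.

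Now assume \eqref{coer}, and use \eqref{en} with $x=0$ and $s=0$. We claim that
\begin{equation}\label{tight}
\frac{\theta_1}t\,\E\int_0^t\EE(X_u(0))\d u\le\theta_2+\tfrac12\|\si\|_{HS}^2
\qquad\text{for a.e.\ }t>0.
\end{equation}
If $c_1'>0$, take $\dd=0$. In the other case $\Psi$ is convex on $[0,\infty)$, so
$\Psi(a)-\Psi((a-\dd)^+)$ is non-decreasing there. Lemma \ref{form}(1) then gives
$\Psi(Y)\in H^1$ and $\EE(\Psi(X),Y)\ge\EE(\Psi(Y),Y)$, while
$\<\Phi(X)-\Phi(Y),Y\>=c'\dd\mu(Y)$. Apply \eqref{coer} to $Y$ and let $\dd\to0$, using
the lower semicontinuity of $\EE$. This proves \eqref{tight}.

The sublevel sets of $\EE$ are compact in $L^1(\mu)$. By \eqref{tight}, the averages
$t^{-1}\int_0^t{\rm Law}(X_u(0))\d u$ have a weak limit point $\pi$ as $t\to\infty$, with
$\pi(\|\cdot\|_{H^1}^2)<\infty$. Since $P_t$ is Feller, $\pi$ is invariant
(Krylov--Bogoliubov). Finally, \eqref{erg} follows from \eqref{L1} and
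$P_tf(x)-\pi(f)=\int\{P_tf(x)-P_tf(y)\}\pi(\d y)$.

\paragraph{(d) Uniqueness.}
Let $\Psi(a)=ca$, and let $(X,\eta)$ and $(\tilde X,\tilde\eta)$ be solutions with the
same initial value. The difference $w=X-\tilde X$ lies in $L^2(\OO_T;H^1)$, and
$w^+\le X=\Psi(X)/c$. As $\tilde\eta$ is increasing, Lemma \ref{chain} applies with $N=0$
and $D=cLw+\Phi(X)-\Phi(\tilde X)$. Since $\EE(w,w^+)\ge0$,
$$\E\|w_t^+\|^2\le2\,{\rm Lip}(\Phi)\int_0^t\E\|w_u^+\|^2\d u\qquad\text{for a.e.\ }t.$$
Gronwall's lemma gives $w^+=0$ a.e., and $w^-=0$ a.e.\ by symmetry. By right-continuity
$X$ and $\tilde X$ are indistinguishable, and the equation then gives $\eta=\tilde\eta$.
\qed

\end{document}
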